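\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\def\dfn#1{{\sl #1}}
\def\es{\emptyset}
\def\less{\setminus}

\begin{document}
\title{A short proof of the lower bound on the size of\\ $(K_t,\mathcal{T}_k)$-co-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A non-complete graph is \emph{$(K_t,\mathcal{T}_k)$-co-critical} if its edges can be colored red and blue with no red $K_t$ and no blue tree on $k$ vertices, and this becomes impossible once any edge is added. Song and Zhang [Electron. J. Combin. 28 (2021), P1.13] showed that, for $t\ge4$ and $k\ge\max\{6,t\}$, every such graph $G$ on $n$ vertices satisfies
\[
e(G)\ge\left(\frac{4t-9}{2}+\frac12\left\lceil\frac k2\right\rceil\right)n-\ell(t,k)
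\]
for some constant $\ell(t,k)$. We give a short, self-contained proof that uses no bootstrap percolation and works for all $t,k\ge3$. We also show that the coefficient of $n$ is best possible for all $t,k\ge3$, as Song and Zhang expected.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $e(G)$, $\delta(G)$ and $\Delta(G)$ for the number of edges, the minimum degree and the maximum degree of a graph $G$. The neighborhood of a vertex $x$ is $N(x)$, and $N[x]:=N(x)\cup\{x\}$. For $A\subseteq V(G)$, the graph $G\less A$ is obtained by deleting $A$. An \dfn{$m$-clique} is a set of $m$ pairwise adjacent vertices, and a set is \dfn{stable} if it spans no edge. We let $[m]:=\{1,\ldots,m\}$.

A non-complete graph $G$ is \dfn{$(H_1,\ldots,H_r)$-co-critical} if $E(G)$ has an $r$-coloring with no copy of $H_i$ in color $i$ for any $i\in[r]$, while no graph obtained from $G$ by adding an edge has such a coloring. The notion goes back to Ne\v{s}et\v{r}il~\cite{Nesetril} and to Galluccio, Simonovits and Simonyi~\cite{GSS}. Much of the work on it is driven by the following conjecture.

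\begin{conj}[Hanson and Toft~\cite{HT}]\label{HTC}
If $R$ is the Ramsey number of $K_{t_1},\ldots,K_{t_r}$, then a $(K_{t_1},\ldots,K_{t_r})$-co-critical graph on $n$ vertices has at least $(R-2)n-\binom{R-1}{2}$ edges.
\end{conj}

See~\cite{Song} for the current state of Conjecture~\ref{HTC}. Here we consider the variant in which one color avoids $K_t$ and the other avoids the family $\mathcal T_k$ of all $k$-vertex trees. Given a red-blue coloring of $E(G)$, let $G_r$ and $G_b$ be the spanning subgraphs formed by the red and the blue edges. A \dfn{blue component} is the vertex set of a component of $G_b$, possibly a single vertex. The coloring is \dfn{critical} if $G_r$ contains no $K_t$ and every blue component has at most $k-1$ vertices. Thus $G$ is \dfn{$(K_t,\mathcal T_k)$-co-critical} if it is non-complete and is edge-maximal subject to having a critical coloring.

Rolek and Song~\cite{RS} determined the minimum size of these graphs up to an additive constant when $t=3$ and $k\ge4$. For larger $t$ the following is known.

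\begin{thm}[Song and Zhang~\cite{SZ}]\label{SZ}
For $t\ge4$ and $k\ge\max\{6,t\}$ there is a constant $\ell(t,k)$ such that every $(K_t,\mathcal T_k)$-co-critical graph on $n\ge(t-1)(k-1)+1$ vertices has at least
$\left(\frac{4t-9}{2}+\frac12\left\lceil\frac k2\right\rceil\right)n-\ell(t,k)$ edges.
\end{thm}

They also showed that the coefficient of $n$ is optimal for $t\in\{4,5\}$, and stated their belief that it is optimal for all $t,k\ge3$.

Two results on saturated graphs lie behind this work. A graph is \dfn{$K_t$-saturated} if it contains no $K_t$ and every two distinct non-adjacent vertices have a $(t-2)$-clique in their common neighborhood.

\begin{thm}[Day~\cite{Day}]\label{Day}
For each $q\ge1$ there is a constant $c(q)$ such that, for all $t\ge3$, every $K_t$-saturated graph $F$ on $n$ vertices with $\delta(F)\ge q$ has at least $qn-c(q)$ edges.
\end{thm}

\begin{thm}[Hajnal~\cite{Hajnal}]\label{Hajnal}
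Let $t\ge3$. If $F$ is a $K_t$-saturated graph on $n$ vertices with $\Delta(F)\le n-2$, then $\delta(F)\ge2t-4$.
\end{thm}

In a critical coloring with as many red edges as possible, $G_r$ is $K_t$-saturated, and these two theorems give about $(2t-4)n$ red edges. The blue components are cliques of $G$, and they span at least about $(\lceil k/2\rceil-1)n/2$ edges. The obstacle is that the two counts overlap, because a blue component may span red edges. (This does not arise when the blue graph has to avoid a star; see Davenport, Song and Yang~\cite{DSY}.) Song and Zhang delete all edges inside blue components. The remaining graph need not be saturated, so they adapt Day's bootstrap percolation argument to it. They are also left with the case where its minimum degree is below $2t-4$. That case needs a separate analysis, using a lemma on intersections of maximum stable sets, and is the source of the hypothesis $k\ge\max\{6,t\}$.

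We keep the saturated graph $G_r$ and use the following statement, which has no minimum degree hypothesis.

\begin{thm}\label{stable}
For each integer $q\ge1$ there is a constant $s(q)$ such that, for all $t\ge3$, every $K_t$-saturated graph $F$ on $n$ vertices has a stable set $I$ with
\[
e(F\less I)\ge q\,\bigl(n-|I|-s(q)\bigr).
\]
\end{thm}

The point is that $q$ may exceed $\delta(F)$. Every red edge has an end outside $I$, and with $q=(2t-4)+(k-2)$ each vertex outside $I$ brings $k-2$ spare edges. These pay for the whole overlap, and we obtain Theorem~\ref{SZ} with no restriction on $t$ and $k$.

\begin{thm}\label{lower}
For all $t,k\ge3$ there is a constant $\ell(t,k)$ such that every $(K_t,\mathcal T_k)$-co-critical graph $G$ on $n$ vertices satisfies
\[
e(G)\ge\left(\frac{4t-9}{2}+\frac12\left\lceil\frac k2\right\rceil\right)n-\ell(t,k).
\]
\end{thm}

Our last result shows that the coefficient of $n$ is always optimal. To our knowledge this is new for $t\ge6$.

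\begin{thm}\label{upper}
For all $t,k\ge3$ there is a constant $C(t,k)$ such that, for every $n\ge(3t-5)(k-1)$, some $(K_t,\mathcal T_k)$-co-critical graph $G$ on $n$ vertices satisfies
\[
e(G)\le\left(\frac{4t-9}{2}+\frac12\left\lceil\frac k2\right\rceil\right)n+C(t,k).
\]
\end{thm}

We do not optimize the constants. In particular, we do not try to match the explicit additive term or the range of $n$ in the construction of~\cite{SZ} for $t\in\{4,5\}$.

Theorem~\ref{stable} has several predecessors. Large stable sets in sparse saturated graphs were found by Alon, Erd\H{o}s, Holzman and Krivelevich~\cite{AEHK} and by Pikhurko~\cite{Pikhurko}. The closest result is a lemma of Calbet~\cite[Lemma~4]{Calbet}, proved with the skew Two Families Theorem; it also provides a bounded set with the property $(\ast)$ used below. Our direct proof of $(\ast)$ takes from Day~\cite{Day} the idea of choosing one representative for each neighborhood in a bounded set, but needs no percolation, weights or control function. The recoloring arguments in Lemma~\ref{structure} are those of~\cite{RS,SZ}. What is new in the proof of Theorem~\ref{lower} is this direct argument and the use of the spare edges.

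Section~\ref{property} contains the proofs of Theorems~\ref{stable} and~\ref{Hajnal}, so that no result is used without proof. Theorem~\ref{lower} is proved in Section~\ref{Lower} and Theorem~\ref{upper} in Section~\ref{Upper}.

\section{Structural properties of $K_t$-saturated graphs}\label{property}

\begin{proof}[\bf Proof of Theorem~\ref{stable}]
Call a vertex \dfn{light} if its degree is less than $2q$. We define sets $\es=S_0\subseteq S_1\subseteq\cdots\subseteq S_q$. Given $S_i$, group the light vertices $x$ according to the set $N(x)\cap S_i$, and choose one representative from each group. Let $S_{i+1}$ consist of $S_i$ together with $N[x']$ for every representative $x'$. Then $|S_{i+1}|\le|S_i|+2q\cdot2^{|S_i|}$, so the size of $S:=S_q$ is at most some $s(q)$ depending only on $q$. We claim that
\begin{itemize}
\item[$(\ast)$] if $x$ is light and $y\in N(x)\less S$, then $y$ has at least $q$ neighbors in $S$.
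\end{itemize}
Fix $i$ with $0\le i<q$, and let $x'$ be the representative with $N(x')\cap S_i=N(x)\cap S_i$. Since $N[x']\subseteq S_{i+1}\subseteq S$, we have $y\notin N[x']$. Hence there is a $(t-2)$-clique $Q\subseteq N(x')\cap N(y)$. If $Q\subseteq S_i$, then $Q\subseteq N(x)$, and $Q\cup\{x,y\}$ is a $t$-clique, which is impossible. So $y$ has a neighbor in $S_{i+1}\less S_i$. This holds for each $i$, which proves $(\ast)$.

Let $T$ be the set of vertices outside $S$ with at least $q$ neighbors in $S$. Split the vertices outside $S\cup T$ into the set $I$ of light vertices and the set $U$ of the others. By $(\ast)$, all neighbors of vertices of $I$ lie in $S\cup T$. Thus $I$ is stable and no edge joins $I$ to $U$. The graph $F\less I$ therefore contains at least $q|T|$ edges between $T$ and $S$, and at least $2q|U|/2$ further edges with an end in $U$. Hence $e(F\less I)\ge q(|T|+|U|)=q(n-|I|-|S|)$.
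\end{proof}

Theorem~\ref{Day} follows at once, since $e(F)\ge\delta(F)|I|+e(F\less I)$. For completeness we next prove Hajnal's theorem. The exchange step is the standard one behind his lemma on families of maximum cliques~\cite{Hajnal}.

\begin{proof}[\bf Proof of Theorem~\ref{Hajnal}]
Fix a vertex $x$ and let $N:=N(x)$. For a clique $K\subseteq N$, let $K^*$ be the set of vertices $v$ such that $K\cup\{v\}$ is a clique; note that $K\cup\{x\}\subseteq K^*$. Choose a minimal clique $K\subseteq N$ with
\begin{equation}\label{good}
|K|+|K^*\cap N|\ge2t-4.
\end{equation}
One exists, because $x$ has a non-neighbor, so $N$ contains a $(t-2)$-clique, and this clique satisfies~\eqref{good}. If $K=\es$, then $|N|\ge2t-4$ as required. Suppose $K\ne\es$.

There is a $(t-1)$-clique $C$ with $K\not\subseteq C$ and $C\less K^*\subseteq N$. Indeed, if some vertex $y$ lies outside $N\cup K^*$, let $C$ consist of $x$ and a $(t-2)$-clique in $N(x)\cap N(y)$; then $K\not\subseteq C$ because $y\notin K^*$. Otherwise $V(F)\less K^*\subseteq N$. In that case take $v\in K$ and $y\notin N[v]$, and let $C$ consist of $y$ and a $(t-2)$-clique in $N(v)\cap N(y)$; then $v\notin C$.

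The set $(K\less C)\cup(C\cap K^*)$ is a clique, so it has at most $t-1=|C|$ vertices. This gives $|K\less C|\le|C\less K^*|$. As $(K\cap C)^*\supseteq K^*\cup C$, replacing $K$ by $K\cap C$ lowers the first term of~\eqref{good} by $|K\less C|$ and raises the second by at least $|C\less K^*|$. So $K\cap C$ satisfies~\eqref{good}, contrary to the minimality of $K$.
\end{proof}

\section{Lower bound on the size of $(K_t,\mathcal T_k)$-co-critical graphs}\label{Lower}

We need three facts about critical colorings.

\begin{lem}\label{structure}
Let $t,k\ge3$, let $G$ be a $(K_t,\mathcal T_k)$-co-critical graph on $n$ vertices, and take a critical coloring of $G$ with as many red edges as possible. Then
\begin{enumerate}[\rm(a)]
\item every blue component is a clique of $G$, and at most $t-1$ blue components have fewer than $k/2$ vertices;
\item $G_r$ is $K_t$-saturated;
\item $\Delta(G_r)\le n-2$.
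\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $u,v$ be distinct vertices lying in the same blue component, or in two blue components with fewer than $k/2$ vertices each. Then $uv\in E(G)$, since otherwise coloring $uv$ blue gives a critical coloring of $G+uv$. So blue components are cliques, and taking one vertex from each blue component of order less than $k/2$ gives a red clique.

(b) Suppose $uv\notin E(G_r)$ and $G_r+uv$ has no $K_t$. Making $uv$ red gives either a critical coloring of $G$ with more red edges or a critical coloring of $G+uv$. Both are impossible.

(c) Suppose $x$ is joined in red to all other vertices, so that $G_r\less\{x\}$ has no $K_{t-1}$. Let $u,v$ be non-adjacent in $G$; neither of them is $x$. In $G+uv$, make $ux$ blue, make all other edges at $u$ red, and keep the remaining colors. Now $\{u,x\}$ is a blue component, and every other blue component lies within an old one. A red $K_t$ would have to contain $u$, hence avoid $x$, and its other vertices would form a $K_{t-1}$ in $G_r\less\{x\}$. So $G+uv$ has a critical coloring, a contradiction.
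\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{lower}]
Color $G$ as in Lemma~\ref{structure}, and let $h:=\lceil k/2\rceil$ and $q:=(2t-4)+(k-2)$. Call an edge of $G$ \dfn{inner} if its ends lie in the same blue component, and \dfn{outer} otherwise.

By Lemma~\ref{structure}(a), all but at most $(t-1)(h-1)$ vertices lie in blue components of order at least $h$, and these are cliques. So the number of inner edges is at least
\begin{equation}\label{inner}
\frac{h-1}{2}\bigl(n-(t-1)(h-1)\bigr).
\end{equation}

By Lemma~\ref{structure}(b,c) and Theorem~\ref{Hajnal}, $\delta(G_r)\ge2t-4$. Let $I$ be the stable set of $G_r$ given by Theorem~\ref{stable}. Then $e(G_r)\ge(2t-4)|I|+q(n-|I|-s(q))$. Every red edge has an end outside $I$, and every vertex is incident with at most $k-2$ inner edges. Hence at most $(k-2)(n-|I|)$ red edges are inner, and the number of outer edges is at least
\begin{equation}\label{outer}
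(2t-4)|I|+q\bigl(n-|I|-s(q)\bigr)-(k-2)(n-|I|)=(2t-4)n-q\,s(q).
\end{equation}
Since $2t-4+\frac{h-1}2=\frac{4t-9}2+\frac h2$, adding~\eqref{inner} and~\eqref{outer} proves the theorem with $\ell(t,k):=q\,s(q)+(t-1)(h-1)^2/2$.
\end{proof}

\section{Proof of Theorem~\ref{upper}}\label{Upper}

As in~\cite{SZ}, we attach many cliques of order $\lceil k/2\rceil$ to $2t-4$ vertices of a bounded core, and use a clique of order $(t-1)(k-1)$ to control the coloring. Our core contains enough such cliques to determine all of its blue components.

Let $m:=t-2$, $h:=\lceil k/2\rceil$ and $n_0:=(3t-5)(k-1)$. Take $3m+1$ disjoint sets
\[
A_0,A_1,\ldots,A_m,\qquad X_1,\ldots,X_m,\qquad Y_1,\ldots,Y_m,
\]
called \dfn{blocks}, each of size $k-1$. Group them into the $t-1$ \dfn{classes} $V_0:=A_0\cup Y_1\cup\cdots\cup Y_m$ and $V_i:=A_i\cup X_i$ for $i\in[m]$. Choose $x_i\in X_i$ and $y_i\in Y_i$ for each $i\in[m]$, and let $W:=\{x_1,\ldots,x_m,y_1,\ldots,y_m\}$. Let $Z$ be a set of $n-n_0$ new vertices, split into \dfn{cells} of size $h$ and at most $h-1$ leftover vertices. Define a colored graph $G_0$ on these $n$ vertices as follows.
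\begin{itemize}
\item Two vertices in the same block or the same cell are joined by a blue edge.
\item Two vertices in different classes are joined by a red edge, except that $x_i$ and $y_i$ are non-adjacent for each $i\in[m]$.
\item Every vertex of $Z$ is joined to every vertex of $W$ by a red edge.
\end{itemize}
A red clique avoiding $Z$ has at most one vertex in each class. A red clique meeting $Z$ consists of one vertex of $Z$ and at most one vertex from each pair $\{x_i,y_i\}$. So there is no red $K_t$, and since $h\le k-1$ the coloring is critical.

Let $G\supseteq G_0$ be an edge-maximal graph on the same vertex set that has a critical coloring, and fix any critical coloring of $G$. From now on, colors refer to this coloring. A clique of $G$ meets at most $t-1$ blue components, since there is no red $K_t$. Consequently every clique has at most $(t-1)(k-1)$ vertices, and a clique of exactly this order is a union of blue components of order $k-1$. As $n>(t-1)(k-1)$, the graph $G$ is non-complete, and so it is $(K_t,\mathcal T_k)$-co-critical.

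\medskip\noindent{\bf Claim 1.} Every block is a blue component.

\begin{proof}
Let $0\le i\le m$, and let $B\ne A_i$ be a block in the class $V_i$. Both $A:=A_0\cup\cdots\cup A_m$ and $A':=(A\less A_i)\cup B$ are cliques of order $(t-1)(k-1)$, so both are unions of blue components of order $k-1$. The same is then true of $A\less A'=A_i$ and $A'\less A=B$. Each of these two sets has $k-1$ vertices, and so is a blue component.
\end{proof}

By Claim 1, every edge of $G$ with exactly one end in a given block is red. In particular, the red edges of $G_0$ are still red.

\medskip\noindent{\bf Claim 2.} No red edge joins a vertex $z\in Z$ to a vertex $v\notin W$.

\begin{proof}
Let $Q:=\{x_1,\ldots,x_m\}$ if $v\in Z\cup V_0$, and let $Q:=(\{x_1,\ldots,x_m\}\less\{x_i\})\cup\{y_i\}$ if $v\in V_i$ with $i\in[m]$. Then $Q$ is a red $(t-2)$-clique, and both $z$ and $v$ are joined in red to all of $Q$. A red edge $zv$ would complete a red $K_t$.
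\end{proof}

It follows that all neighbors of vertices of $Z$ lie in $W\cup Z$, and that all edges inside $Z$ are blue. Hence no edge joins two cells, because $2h\ge k$, and each leftover vertex has at most $k-2$ neighbors in $Z$. Therefore
\[
e(G)\le\binom{n_0}{2}+(2t-4)|Z|+\frac{h-1}{2}|Z|+(h-1)(k-2).
\]
Since $|Z|\le n$, Theorem~\ref{upper} holds with $C(t,k):=\binom{n_0}{2}+(h-1)(k-2)$. \qed

\end{document}
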